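# The Cost and Optimal Tuning of Block and Correlated Pseudo-Marginal Samplers

Claude

*Autonomous unpublished manuscript*

## Abstract

The block and correlated pseudo-marginal samplers reduce the cost of Bayesian inference with an estimated likelihood by changing the underlying random numbers slowly. Their published tuning rules rest on idealised chains or on heuristic approximations. We analyse the chains that are actually run, for panel data with $T$ panels and $N$ samples per panel. Under moment and regularity conditions we bound the inefficiency from above and below, and we find its exact limit as $T\to\infty$. When the variance of each panel estimator is of order $N^{-2\varpi}$, the least computing time per effective draw of a posterior mean is asymptotic to $C_*T^{1+1/(4\varpi)}$, and we identify $C_*$. For Monte Carlo estimators this shows that $N\asymp\sqrt T$ is necessary and sufficient for optimal cost. The limit also changes the tuning advice. With a perfect proposal, the optimal variance of a block log-likelihood estimator is about $0.4$ to $0.6$, rather than $2.34$.

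**Keywords.** Asymptotic variance; Dirichlet form; Intractable likelihood; Panel data; Randomised quasi-Monte Carlo.

## 1 Introduction

The pseudo-marginal (PM) method replaces an intractable likelihood in the Metropolis–Hastings ratio by an unbiased estimate (Beaumont, 2003; Andrieu and Roberts, 2009). If the estimate is drawn afresh at each iteration, its logarithm should have variance of order one (Pitt et al., 2012; Doucet et al., 2015; Sherlock et al., 2015). With $T$ panels this costs order $T^2$ per iteration.

Two modifications lower the cost. The correlated PM (CPM) of Deligiannidis, Doucet and Pitt (2018) and Dahlin et al. (2015) moves the random numbers by a Gaussian autoregression. The block PM (BPM) of Tran, Kohn, Quiroz and Villani (2016) refreshes one of $G$ blocks of them. The main result of Tran et al., their Lemma 3, leads to a log-likelihood variance per block of $2.34$ for Monte Carlo (MC) and $0.34$ for randomised quasi-Monte Carlo (RQMC). The associated costs are $T^{3/2}$ and $T^{7/6}$. Their analysis assumes Gaussian errors and a perfect proposal, and it treats the errors of the retained blocks as unchanged when the parameter moves.

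The last simplification removes a leading-order effect. Given the random numbers, the parameter samples a shifted posterior, and the shift changes only as fast as the random numbers do. Deligiannidis et al. (2018) identified this slow *score error* for CPM. They proved that the parameter chain converges weakly to the penalty chain of Ceperley and Dewing (1999), gave results suggesting that $N$ must grow at least like $\sqrt T$, and tuned the sampler through a heuristic approximation. Schmon et al. (2021) proved weak convergence for the standard PM, and note that it does not imply convergence of the inefficiency. Sherlock (2024) bounds asymptotic variances, including those of correlated schemes, in terms of the law of the noise. We know of no proof that BPM or CPM has bounded inefficiency when $N\asymp\sqrt T$.

We prove the following for both samplers, allowing parameter-dependent, non-Gaussian errors and general proposals.

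**(i) Two-sided bounds.** Theorem 1 gives the order of the inefficiency, up to the constant in an exponent, whatever the number of blocks or the correlation.

**(ii) The exact limit.** Theorem 2 gives the limit of the inefficiency. It can exceed the inefficiency of the penalty chain even when $N/\sqrt T\to\infty$.

**(iii) Optimal tuning.** Theorem 3 gives the least computing time over all tunings, with its constant.

The proofs use the variational formula for the asymptotic variance, as in Andrieu and Vihola (2015) and Sherlock (2024), together with its dual form in terms of flows. The use of the score error for lower bounds comes from Deligiannidis et al. (2018).

Section 2 defines the samplers and Section 3 states the results. Section 4 checks the assumptions in examples, and Section 5 concludes. The proofs are in the Appendix.

## 2 The block and correlated pseudo-marginal approaches

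### 2.1 The extended target

Let $\Theta\subset\mathbb R^d$ be convex and let the likelihood be $\prod_{t=1}^TL_t(\theta)$. The data are fixed throughout. Each $L_t$ has a positive unbiased estimator $\widehat L_t(\theta,u_t)$ based on $N$ samples, and the $u_t$ are independent. Put
$$W_t=\widehat L_t/L_t,\qquad W=\prod_tW_t,\qquad \varepsilon=N^{-\varpi},$$
where $\varpi\ge1/2$ is the convergence rate of the estimator.

We use the coordinate $x=\sqrt T(\theta-\hat\theta)$, for a centre $\hat\theta=\hat\theta_T\in\Theta$. In this coordinate, let $\pi_T$ be the posterior density and $q_T$ the proposal density. Write
$$b_T(x,x')=\pi_T(x)q_T(x,x'),\qquad M_T(x,x')=b_T(x,x')\wedge b_T(x',x).$$
The extended target has density $\pi_T(x)W(x,u)$ relative to $dx$ and the law of $u$.

### 2.2 The two samplers

Both samplers propose $x'\sim q_T(x,\cdot)$ together with new random numbers $u'$. They accept with probability $1\wedge\{b_T(x',x)W(x',u')/[b_T(x,x')W(x,u)]\}$.

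- **BPM.** The panels form $G$ consecutive blocks whose sizes differ by at most one. One block, chosen uniformly, is redrawn. Put $\delta=1/G$.
- **CPM.** The $u_t$ are standard normal vectors and $u'=(1-\delta)u+\{1-(1-\delta)^2\}^{1/2}\xi$. Here $\xi$ is standard normal and $0<\delta\le1$.

In either case $\delta=1$ is the standard PM. The noise in the acceptance ratio is measured by
$$\lambda=\delta T\varepsilon^2.$$

### 2.3 Inefficiency and computing time

Let $\mathbb E$ denote expectation when $u$ has its sampling law and $u'$ is proposed from $u$. The chain is reversible, with Dirichlet form
$$\mathcal E(g)=\tfrac12\iint\mathbb E\big[\{b_T(x,x')W(x,u)\wedge b_T(x',x)W(x',u')\}\{g(x',u')-g(x,u)\}^2\big]dx\,dx'.$$
The inefficiency $\mathrm{IF}$ of a function $f(x)$ is its stationary asymptotic variance divided by $\mathrm{Var}_{\pi_T}f$. By the spectral theorem,
$$1+\mathrm{IF}=\frac{2V_T}{\mathrm{Var}_{\pi_T}f},\qquad V_T=\sup_g\{2\,\mathrm{Cov}(f,g)-\mathcal E(g)\}=\sup_g\frac{\mathrm{Cov}(f,g)^2}{\mathcal E(g)}.\tag{1}$$
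The covariance is under the extended target, and $g$ may range over either the bounded or the square-integrable functions.

The exact-likelihood chain has form $\mathcal E_{\rm MH}(h)=\frac12\iint M_T\{h(x')-h(x)\}^2$ and inefficiency $\mathrm{IF}_{\rm MH}$. Every panel is re-evaluated when $\theta$ moves, so we define the computing time as $\mathrm{CT}=TN\times\mathrm{IF}$.

## 3 Properties of the samplers

### 3.1 Assumptions

The letters $c,C$ denote positive constants that do not depend on $T,N,\delta$. Let $\mathcal L=\Delta_u-u\cdot\nabla_u$ be the Ornstein–Uhlenbeck generator.

**Assumption 1 (estimators).** $W_t$ is twice continuously differentiable in $\theta$. For every $p<\infty$, uniformly in $t,T,N,\theta$,
$$\|1/W_t\|_p\le C_p,\qquad\|W_t-1\|_p+\|\nabla_\theta W_t\|_p+\|\nabla^2_\theta W_t\|_p\le C_p\varepsilon.$$
For CPM, $W_t$ is also smooth in $u_t$, and $\|\nabla_uW_t\|_p+\|\nabla_u\nabla_\theta W_t\|_p+\|\mathcal LW_t\|_p\le C_p\varepsilon$.

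**Assumption 2 (the exact chain).**

(i) $\pi_T\to\pi$ and $q_T\to q$ locally uniformly, where $\pi$ is a positive continuous density and $q$ is a positive continuous transition density. Also $\pi_T(x)\le Ce^{-c|x|^2}$.

(ii) There is an $\eta>0$ such that, for all $f_1$ and all bounded $h$,
$$\mathrm{Cov}_{\pi_T}(f_1,h)^2\le C\|f_1\|^2_{L^4(\pi_T)}\iint M_T(x,x')e^{-\eta|x-x'|^2}\{h(x')-h(x)\}^2dx\,dx'.$$

Part (ii) is a weak Poincaré inequality (compare Andrieu et al., 2022). Section 4 verifies it for common proposals.

Fix a nonconstant continuous $f$ of polynomial growth, and let $v=\mathrm{Cov}_\pi(f,x)\in\mathbb R^d$. For a posterior mean, $f$ is linear and $v\ne0$. Evaluating at $\hat\theta$, put $\dot W_t=v\cdot\nabla_\theta W_t$. Define a $2\times2$ matrix $\Gamma_t$ as follows.

- For BPM, $\Gamma_t$ is the covariance matrix of $(W_t,\dot W_t)$.
- For CPM, $\Gamma_t$ is the $L^2$ Gram matrix of $(\nabla_uW_t,\nabla_u\zeta_t)$, where $\zeta_t=(-\mathcal L)^{-1}\dot W_t$.

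**Assumption 3 (nondegenerate noise).**

(i) $\mathrm{Var}\,W_t(\theta)\ge c\varepsilon^2$ for all $t,\theta,N$. If $v\neq0$, then $\sum_t\mathrm{Var}\,\dot W_t\ge cT\varepsilon^2$ for all $N$ and all large $T$.

(ii) As $N,T\to\infty$, the average of $\varepsilon^{-2}\Gamma_t$ over a run of at least $T^{1/3}$ consecutive panels tends to a matrix $\Gamma$, uniformly over runs. If $v\ne0$, then $\Gamma$ is nonsingular.

Part (i) implies $\Gamma_{11}>0$. Put $\kappa^2=\Gamma_{12}^2/(\Gamma_{11}\Gamma_{22})$, with $\kappa=0$ if $v=0$.

### 3.2 Bounds on the inefficiency

**Theorem 1.** *Let Assumption 1 hold.*

*(a) Suppose $q_T(x,x')=0$ for $|x-x'|>r_0$, with $r_0$ fixed. For any posterior, any nonconstant function in $L^2(\pi_T)$, and all $T,N,\delta$,*
$$1+\mathrm{IF}_{\rm MH}\le1+\mathrm{IF}\le Ce^{C\lambda}(1+\varepsilon^2/\delta)(1+\mathrm{IF}_{\rm MH}).$$

*(b) Suppose instead that Assumptions 2 and 3(i) hold and $v\neq0$. There are $T_0,N_0$ such that, for $T\ge T_0$, $N\ge N_0$ and all $\delta$,*
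$$ce^{c\lambda}(1+\varepsilon^2/\delta)\le\mathrm{IF}\le Ce^{C\lambda}(1+\varepsilon^2/\delta).$$
*The lower bound holds for every $N\ge1$.*

Since $\varepsilon^2/\delta=TN^{-4\varpi}/\lambda$, a bounded inefficiency can be achieved if and only if $N\gtrsim T^{1/(4\varpi)}$.

### 3.3 The limiting inefficiency

Let $T\to\infty$ with
$$\delta\to0,\qquad\delta T\varepsilon^2\to\lambda\in(0,\infty),\qquad(\delta\sqrt T)^{-1}\to\beta\in[0,\infty),\tag{2}$$
and put $s^2=\lambda\Gamma_{11}$. For BPM, $s^2$ is the limiting variance of the log-likelihood estimator of one block.

A proposed change of $u$ is described in the limit by a random vector $\omega$. We also need a space $\mathcal G$ of test functions $\varphi$, their increments $\partial\varphi$, and a linear functional $\ell$. Let $\mathbf e_1,\mathbf e_2$ be the standard basis of $\mathbb R^2$.

- **BPM.** Let $Y=(Z,S)$ have law $\nu=\mathcal N\big(\tfrac12s^2\mathbf e_1,\lambda\Gamma\big)$. Let $Y'=(Z',S')$ be independent of $Y$, with law $e^{-z}\nu$. Set
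$$\omega=(Y,Y'),\quad w=Z'-Z,\quad\mathcal G=L^{6/5}(\nu),\quad\partial\varphi=\varphi(Y')-\varphi(Y),\quad\ell(\varphi)=\mathbb E[S\varphi(Y)].$$
- **CPM.** Set
$$\omega=(w,w_2)\sim\mathcal N(-\lambda\Gamma\mathbf e_1,2\lambda\Gamma),\quad\mathcal G=\mathbb R^2,\quad\partial\varphi=\varphi\cdot\omega,\quad\ell(\varphi)=\lambda\varphi^{\mathsf T}\Gamma\mathbf e_2.$$

In both cases $w\sim\mathcal N(-s^2,2s^2)$. With $b(x,x')=\pi(x)q(x,x')$ and $\alpha=b(x,x')\wedge b(x',x)e^w$, define
$$\mathcal E_\infty(h,\varphi)=\tfrac12\iint\mathbb E\big[\alpha\{h(x')-h(x)+\partial\varphi\}^2\big]dx\,dx',$$
$$V=\sup_{h\in L^{4/3}(\pi),\ \varphi\in\mathcal G}\big\{2\,\mathrm{Cov}_\pi(f,h)+2\beta\ell(\varphi)-\mathcal E_\infty(h,\varphi)\big\}.\tag{3}$$

**Theorem 2.** *Under Assumptions 1–3 and (2), $V$ is finite and*
$$\mathrm{IF}\to\mathrm{IF}_\infty(\lambda,\beta):=\frac{2V}{\mathrm{Var}_\pi f}-1.$$

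To evaluate the limit, let $\Phi$ be the normal distribution function and $\xi\sim\mathcal N(0,1)$. Put
$$a(s)=2\Phi(-s/\sqrt2),\qquad A(s)=2/a(s)-1,\qquad B(s)=(1-\kappa^2)B_0(s)+\kappa^2B_1(s).$$
For BPM, with $k_s(\xi)=\Phi(-\xi-s)+e^{-s\xi-s^2/2}\Phi(\xi)$,
$$B_0=\mathbb E\frac1{k_s(\xi)},\qquad B_1=\mathbb E\frac{\{\xi+\Phi'(\xi)/\Phi(\xi)\}^2}{k_s(\xi)}.$$
For CPM,
$$B_0=1/a(s),\qquad B_1=s^2/\mathbb E[w^2;w>0].$$

**Corollary 1.** *Let $\bar a$ and $\mathrm{IF}^\infty_{\rm MH}$ be the acceptance rate and inefficiency of the Metropolis–Hastings chain with target $\pi$ and proposal $q$. Then*
$$1+\mathrm{IF}_\infty\le\frac{1+\mathrm{IF}^\infty_{\rm MH}}{a(s)}+\frac{2\lambda\beta^2\Gamma_{22}B(s)}{\bar a\,\mathrm{Var}_\pi f}.$$
*Equality holds for the perfect proposal $q(x,x')=\pi(x')$. In that case*
$$\mathrm{IF}=A(s)+\frac T{N^{4\varpi}}\cdot\frac{2\Gamma_{11}\Gamma_{22}}{\mathrm{Var}_\pi f}\cdot\frac{B(s)}{s^2}+o(1).\tag{4}$$

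The idealised analysis of Tran et al. (2016) captures the first term of (4). The second is due to the score error, and it has the same order at the value of $N$ they recommend.

One might expect the penalty chain, whose Dirichlet form is $\mathcal E_\infty(\cdot,0)$, to give the right answer once $N$ is large enough that $\beta=0$. This is false in general.

**Corollary 2.** *Let $\pi=\mathcal N(0,I)$, let $q$ be a symmetric random walk, and fix $s>0$. There is a bounded continuous $f$ such that, for every $\beta\ge0$, $\mathrm{IF}_\infty$ is strictly larger than the inefficiency of $f$ under the penalty chain.*

### 3.4 Optimal tuning

**Theorem 3.** *Let Assumptions 1–3 hold with $v\ne0$, and put $m=4\varpi$. Then*
$$\lim_{T\to\infty}T^{-1-1/m}\inf_{N,\delta}\mathrm{CT}=C_*:=\min_{n,\lambda>0}\ n\,\mathrm{IF}_\infty\big(\lambda,n^{-2\varpi}/\lambda\big)\in(0,\infty).$$
*Every asymptotically optimal tuning has $N\asymp T^{1/m}$ and $1/\delta\asymp\sqrt T$. All limit points of its $(NT^{-1/m},\delta T\varepsilon^2)$ are minimisers.*

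*For the perfect proposal, the optimal $s$ minimises $A(s)^{m-1}B(s)/s^2$. With this $s$ and $K=2(m-1)\Gamma_{11}\Gamma_{22}/\mathrm{Var}_\pi f$,*
$$N\sim\Big\{\frac{KB(s)T}{s^2A(s)}\Big\}^{1/m},\qquad\frac1\delta\sim\frac{\Gamma_{11}T}{s^2N^{2\varpi}},\qquad C_*=\frac m{m-1}\Big\{\frac{KA(s)^{m-1}B(s)}{s^2}\Big\}^{1/m}.$$

The table gives approximate numerical minimisers of this criterion. Each entry shows $s^2$, with the acceptance rate $a(s)$ in brackets. No proof depends on these values.

| Sampler | $\kappa=0$ | $\kappa^2\to1$ | Tran et al. (2016) |
|---|---|---|---|
| BPM, $\varpi=1/2$ | 0.56 (0.60) | 0.38 (0.66) | 2.34 (0.28) |
| BPM, $\varpi=3/2$ | 0.09 (0.83) | 0.08 (0.84) | 0.34 (0.68) |
| CPM, $\varpi=1/2$ | 0.91 (0.50) | 0.62 (0.58) | – |

For BPM with MC, keeping $s^2=2.34$ and choosing $N$ optimally multiplies the computing time by about $1.9$ when $\kappa=0$ and $2.7$ when $\kappa^2\to1$. For CPM with $\kappa=0$, the optimum $\sqrt2s\approx1.35$ agrees with the value that Deligiannidis et al. (2018) reached heuristically.

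## 4 Applications

### 4.1 Panel data with Monte Carlo

Let $W_t=N^{-1}\sum_iw_t(\theta,u_{ti})$, with independent $u_{ti}$. If Assumption 1 holds for $N=1$, it holds for all $N$ with $\varpi=1/2$. This follows from the Marcinkiewicz–Zygmund inequality and from $1/W_t\le N^{-1}\sum_i1/w_t(\theta,u_{ti})$.

An example is the logistic random-intercept model with bounded covariates and panel sizes, compact $\Theta$, and intercepts drawn from their normal prior. There $w_t$ lies between $ce^{-C|u|}$ and $C$, and its derivatives grow polynomially in $u$.

The matrix $\varepsilon^{-2}\Gamma_t$ does not depend on $N$, and it is bounded and Lipschitz in $\hat\theta$. For i.i.d. panels and convergent $\hat\theta_T$, the convergence in Assumption 3(ii) therefore holds almost surely, by Hoeffding's inequality and the Borel–Cantelli lemma. The rest of Assumption 3 consists of nondegeneracy conditions on $w_t$.

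### 4.2 Panel data with RQMC

For a one-dimensional random effect take $W_t=N^{-1}\sum_iw_t\{\theta,(i-u_{ti})/N\}$, with independent uniform $u_{ti}$. Suppose $w_t\ge c$ and $w_t$ has bounded derivatives up to order two in each argument. The centred summands are $O(N^{-2})$, so Assumption 1 holds for BPM with $\varpi=3/2$. Under Assumptions 2 and 3, the least computing time is then asymptotic to $C_*T^{7/6}$.

### 4.3 Proposals

Assume 2(i). We verify 2(ii) in two cases, starting from
$$2\,\mathrm{Cov}(f_1,h)=\iint\pi_T(x)\pi_T(x')\{f_1(x')-f_1(x)\}\{h(x')-h(x)\}\,dx\,dx'.$$

First, suppose $M_T\ge c\,\pi_T(x)\pi_T(x')(1+|x|+|x'|)^{-C}$. This covers the perfect proposal, and Student-$t$ random-walk and independence proposals. Cauchy–Schwarz and the Gaussian tail bound give 2(ii) for small $\eta$.

Second, let $\pi_T$ be log-concave and let $q_T=q$ be a symmetric random walk. Split the segment from $x$ to $x'$ into $n=\lceil|x-x'|\rceil$ equal steps. Along it, $\pi_T\ge\pi_T(x)\wedge\pi_T(x')$. The map from $(x,x')$ to the endpoints of one step has Jacobian $n^{-d}$. Summing over steps and over $n$ gives
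$$\iint\frac{\pi_T(x)\wedge\pi_T(x')}{\lceil|x-x'|\rceil^{d+4}}\{h(x')-h(x)\}^2\le C\iint_{|x-x'|\le1}M_T\{h(x')-h(x)\}^2,$$
and Cauchy–Schwarz again gives 2(ii).

## 5 Conclusion

The inefficiency of BPM and CPM has a fast part, set by the noise in the acceptance ratio, and a slow part, set by the score error. The two are of equal order at the optimum. Accounting for both gives the exact least computing time and calls for considerably more blocks than the existing BPM rule.

The results have limits. Assumption 1 requires negative moments of the weights, which excludes the Poisson example of Tran et al. (2016) with its prior importance sampler. We do not treat particle filters or multidimensional scrambled nets. Theorem 3 requires $v\ne0$, and its minimiser is explicit only for the perfect proposal. Finally, the lower bounds do not apply to schemes that accept or reject each panel separately, such as that of Middleton et al. (2020).

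## References

Andrieu, C., Lee, A., Power, S. and Wang, A. Q. (2022). Comparison of Markov chains via weak Poincaré inequalities with application to pseudo-marginal MCMC. *Ann. Statist.* 50, 3592–3618.

Andrieu, C. and Roberts, G. O. (2009). The pseudo-marginal approach for efficient Monte Carlo computations. *Ann. Statist.* 37, 697–725.

Andrieu, C. and Vihola, M. (2015). Convergence properties of pseudo-marginal Markov chain Monte Carlo algorithms. *Ann. Appl. Probab.* 25, 1030–1077.

Beaumont, M. A. (2003). Estimation of population growth or decline in genetically monitored populations. *Genetics* 164, 1139–1160.

Ceperley, D. M. and Dewing, M. (1999). The penalty method for random walks with uncertain energies. *J. Chem. Phys.* 110, 9812–9820.

Dahlin, J., Lindsten, F., Kronander, J. and Schön, T. B. (2015). Accelerating pseudo-marginal Metropolis–Hastings by correlating auxiliary variables. arXiv:1511.05483.

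Deligiannidis, G., Doucet, A. and Pitt, M. K. (2018). The correlated pseudomarginal method. *J. R. Statist. Soc. B* 80, 839–870.

Doucet, A., Pitt, M. K., Deligiannidis, G. and Kohn, R. (2015). Efficient implementation of Markov chain Monte Carlo when using an unbiased likelihood estimator. *Biometrika* 102, 295–313.

Efron, B. and Johnstone, I. M. (1990). Fisher's information in terms of the hazard rate. *Ann. Statist.* 18, 38–62.

Liu, J. S. (1996). Metropolized independent sampling with comparisons to rejection sampling and importance sampling. *Statist. Comput.* 6, 113–119.

Middleton, L., Deligiannidis, G., Doucet, A. and Jacob, P. E. (2020). Unbiased Markov chain Monte Carlo for intractable target distributions. arXiv:1807.08691.

Pitt, M. K., Silva, R. S., Giordani, P. and Kohn, R. (2012). On some properties of Markov chain Monte Carlo simulation methods based on the particle filter. *J. Econometrics* 171, 134–151.

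Schmon, S. M., Deligiannidis, G., Doucet, A. and Pitt, M. K. (2021). Large-sample asymptotics of the pseudo-marginal method. *Biometrika* 108, 37–51.

Sherlock, C. (2024). Variance bounds and robust tuning for pseudo-marginal Metropolis–Hastings algorithms. arXiv:2411.10785.

Sherlock, C., Thiery, A. H., Roberts, G. O. and Rosenthal, J. S. (2015). On the efficiency of pseudo-marginal random walk Metropolis algorithms. *Ann. Statist.* 43, 238–275.

Tran, M.-N., Kohn, R., Quiroz, M. and Villani, M. (2016). The block pseudo-marginal sampler. arXiv:1603.02485.

## Appendix: Proofs

### A.1 Preliminary lemmas

Write $\mathbb E_y[F]=\mathbb E[W(y,u)F]$, with probability $\mathbb P_y$ and norms $\|\cdot\|_{p,y}$. The $u_t$ remain independent under $\mathbb P_y$.

For a function of one panel, $O(\cdot)$ means a bound in every $L^p$, uniformly in $t$. By Assumption 1 and Hölder's inequality, such a bound holds under $\mathbb P$ if and only if it holds under $\mathbb P_y$. We often use Burkholder's inequality for martingale differences, $\|\sum d_t\|_p^2\le C_p\sum\|d_t\|_p^2$ for $p\ge2$.

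For CPM put $\delta_t=\delta$. For BPM, condition on the chosen block and let $\delta_t$ be its indicator. In both cases $\varepsilon^2\sum_t\delta_t\asymp\lambda$. Let $K_t$ be the transition operator from $u_t$ to $u_t'$. It is positive semidefinite, and
$$\langle F,K_tF\rangle\le\mathbb EF^2-\delta_t\mathrm{Var}F.$$

For CPM we use two standard dimension-free bounds, valid for $p\ge2$. In the second, $F$ is centred.
$$\|F(u')-F(u)\|_p\le C_p\sqrt\delta\,\|\nabla F\|_p,\qquad\|\nabla(-\mathcal L)^{-1}F\|_p\le C\|F\|_p.\tag{A1}$$
The first follows by differentiating $F(u\cos\vartheta+\xi\sin\vartheta)$ in $\vartheta$. The second follows by integrating $|\nabla P_\tau F|\le(e^{2\tau}-1)^{-1/2}(P_\tau F^2)^{1/2}$ over $\tau$, where $P_\tau=e^{\tau\mathcal L}$. Thus, for either sampler, the increments of $W_t$, $\sqrt{W_t}$ and $\dot W_t$ from $u_t$ to $u_t'$ are $O(\varepsilon\sqrt{\delta_t})$.

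A *unit* is a block for BPM and a panel for CPM. With $J$ units, define the seminorm
$$[H]_y=\sqrt J\,\max_k\ \inf\{\|H-H_k\|_{6,y}:H_k(u)\text{ does not depend on unit }k\}.$$

For points $x,y$ and a set $I$ of panels, put $r=|x-y|$ and
$$\Lambda_I=\prod_{t\in I}\frac{W_t(x,u_t)}{W_t(y,u_t)},\qquad\Psi_I=\frac1{\sqrt T}\sum_{t\in I}\frac{\nabla_\theta W_t}{W_t}(y,u_t),\qquad\varepsilon_I=\varepsilon\sqrt{|I|/T}.$$
We omit $I$ when it contains all the panels. The vector $\Psi$ is the score error.

**Lemma A1.** *For each real $p$,*
$$\mathbb E_y\Lambda_I^p\le e^{C\varepsilon^2r^2},\qquad\mathbb E_y\{W(x,u')/W(y,u)\}^p\le e^{C(\lambda+\varepsilon^2r^2)}.$$
*For each $p\geq2$,*
$$\|\Lambda_I-1\|_{p,y}\le C\varepsilon_Ir\,e^{C\varepsilon^2r^2},\qquad\|\Lambda_I-1-(x-y)\cdot\Psi_I\|_{p,y}\le C\varepsilon_I(\varepsilon_I+T^{-1/2})r^2e^{C\varepsilon^2r^2}.$$
*Moreover, for any vector $z$,*
$$[\Lambda]_y\le C\varepsilon r\,e^{C\varepsilon^2r^2},\quad[\Lambda-(x-y)\cdot\Psi]_y\le C\varepsilon(\varepsilon+T^{-1/2})r^2e^{C\varepsilon^2r^2},\quad[z\cdot\Psi]_y\le C\varepsilon|z|.$$

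*Proof.* Let $X,X'$ be positive with mean one and bounded positive and negative moments. The inequality $|z^p-1-p(z-1)|\le C(z-1)^2(1+z^{p-2})$ gives
$$\mathbb E[X(X'/X)^p]\le1+C\|X'-X\|_4^2.$$
Apply this in each panel, using $W_t(x,u_t)-W_t(y,u_t)=O(\varepsilon r/\sqrt T)$, and multiply over panels. This gives the first two bounds.

Write $\Lambda_t,\Psi_t$ for the single-panel quantities and $I_t=I\cap[1,t)$. Under $\mathbb P_y$, the variable $\Lambda_I-1$ is the sum of the martingale differences $\Lambda_{I_t}(\Lambda_t-1)$. Subtracting $(x-y)\cdot\Psi_I$ leaves the differences
$$(\Lambda_{I_t}-1)(\Lambda_t-1)+\{\Lambda_t-1-(x-y)\cdot\Psi_t\},$$
whose last term is $O(\varepsilon r^2/T)$. Burkholder's inequality gives the next two bounds.

Finally, if $I$ is a unit then $\sqrt J\varepsilon_I\le C\varepsilon$, $\|\Psi_I\|_{6,y}\le C\varepsilon_I$, and
$$\Lambda-\Lambda_{I^c}=(\Lambda_{I^c}-1)(\Lambda_I-1)+(\Lambda_I-1).$$
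The seminorm bounds follow. ∎

**Lemma A2.** *For bounded $g(u)$,*
$$|\mathrm{Cov}_y(H,g)|\le C\delta^{-1/2}[H]_y\,\|g(u')-g(u)\|_{3/2,y}.$$

*Proof.* Let $d_k$ be the martingale differences of $H$ under $\mathbb P_y$ as the units are revealed in order. Then $\|d_k\|_{6,y}\le2[H]_y/\sqrt J$, and $d_k$ has mean zero given all the other units.

*BPM.* When block $k$ is redrawn, $g(u')$ does not depend on the old value of that block. Hence
$$\mathrm{Cov}_y(H,g)=\sum_k\mathbb E_y[d_k\{g(u)-g(u')\}\mid k\text{ is chosen}].$$
Hölder's inequality bounds this by $G\max_k\|d_k\|_{3,y}\,\|g(u')-g(u)\|_{3/2,y}$, as required.

*CPM.* Put $g_1(u)=\mathbb E[g(u')\mid u]$. By Burkholder's and Hölder's inequalities,
$$|\mathrm{Cov}_y(H,g-g_1)|\le C[H]_y\|g(u')-g(u)\|_{3/2,y}.$$
With the other panels fixed, $W_td_t$ is centred under the Gaussian law of $u_t$. Acting in that variable, put $U_t=W_t^{-1}\nabla(-\mathcal L)^{-1}(W_td_t)$. By (A1) with $p=4$ and Hölder's inequality, $\|U_t\|_{3,y}\le C\|d_t\|_{6,y}$. Gaussian integration by parts, used twice, gives
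$$\mathrm{Cov}_y(H,g_1)=\sum_t\mathbb E_y[U_t\cdot\nabla_{u_t}g_1]=\frac{1-\delta}{\sqrt{2\delta-\delta^2}}\,\mathbb E_y\Big[\sum_tU_t\cdot\xi_t\,\{g(u')-g(u)\}\Big].$$
Since $\|\sum_tU_t\cdot\xi_t\|_{3,y}\le C(\sum_t\|U_t\|_{3,y}^2)^{1/2}\le C[H]_y$, the result follows. ∎

For bounded $g(x,u)$ define
$$D(x,x')=\mathbb E\big[\{W(x,u)\wedge W(x',u')\}\{g(x',u')-g(x,u)\}^2\big].$$
Then $\iint M_TD\le2\mathcal E(g)$. The sampler moves $x$ and $u$ together, and the next lemma separates the two moves.

**Lemma A3.** *If $|x-y|\le r$ and $|x'-y|\le r$, then*
$$\|g(x,u')-g(x,u)\|_{3/2,y}+\|g(x',u)-g(x,u)\|_{3/2,y}\le Ce^{C(\lambda+\varepsilon^2r^2)}D(x,x')^{1/2}.$$

*Proof.* Extend $(u,u')$ to a triple $(u,u',u'')$ that is exchangeable under $\mathbb P$. For BPM, take three independent copies of the chosen block. For CPM, take a Gaussian triple with pairwise correlation $1-\delta$.

For distinct members $u^1,u^2$ of the triple, let $\varrho=\{W(x,u^1)\wedge W(x',u^2)\}/W(y,u)$. Then
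$$\mathbb E_y[\varrho\{g(x',u^2)-g(x,u^1)\}^2]=D(x,x').$$
Hölder's inequality gives
$$\|g(x',u^2)-g(x,u^1)\|_{3/2,y}\le D(x,x')^{1/2}(\mathbb E_y\varrho^{-3})^{1/6},$$
and Lemma A1 bounds the last factor. Now use the triangle inequality along the path $(x,u),(x',u''),(x,u'),(x',u)$. ∎

### A.2 Proof of Theorem 1

*Upper bounds.* For bounded $g$ put $\bar g(x)=\mathbb E_xg(x,u)$, so that $\mathrm{Cov}(f,g)=\mathrm{Cov}_{\pi_T}(f,\bar g)$. With $\Lambda=W(x',u)/W(x,u)$,
$$\bar g(x')-\bar g(x)=\mathbb E_x[\Lambda\{g(x',u)-g(x,u)\}]+\mathrm{Cov}_x\{\Lambda,g(x,\cdot)\}.$$
Lemmas A1–A3, with $y=x$ and $r=|x-x'|$, give
$$\{\bar g(x')-\bar g(x)\}^2\le Ce^{C\lambda}(1+\varepsilon^2r^2/\delta)e^{C\varepsilon^2r^2}D(x,x').\tag{A2}$$
In case (a), integrating against $M_T$ gives $\mathcal E_{\rm MH}(\bar g)\le Ce^{C\lambda}(1+\varepsilon^2/\delta)\mathcal E(g)$. The upper bound follows from (1).

In case (b), choose $N_0$ so that the constant in (A2) satisfies $C\varepsilon^2\le\eta/2$. Assumption 2(ii) then gives
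$$\mathrm{Cov}(f_1,g)^2\le Ce^{C\lambda}(1+\varepsilon^2/\delta)\|f_1\|_{L^4(\pi_T)}^2\,\mathcal E(g)\tag{A3}$$
for every $f_1(x)$. Take $f_1=f$.

*Lower bounds.* Jensen's inequality gives $\mathcal E(h)\le\mathcal E_{\rm MH}(h)$ for functions $h(x)$. This proves the lower bound in (a), which is the argument of Andrieu and Vihola (2015).

For (b), centre $f$ under $\pi_T$. Then
$$2\mathrm{Var}_{\pi_T}f-\mathcal E_{\rm MH}(f)\ge\tfrac12\iint M_T\{f(x)+f(x')\}^2\ge c$$
for large $T$. Taking $g=f$ in (1) gives $\mathrm{IF}\ge c$. It therefore suffices to prove $V_T\ge ce^{c\lambda}$ and $V_T\ge ce^{c\lambda}\varepsilon^2/\delta$.

Bound the minimum in $\mathcal E$ by the geometric mean, and note that $\iint\{b_T(x,x')b_T(x',x)\}^{1/2}\le1$. Given the chosen block, the measure $\{W(x,u)W(x',u')\}^{1/2}\,d\mathbb P$ is a product over panels. Its factors have masses
$$m_t=\big\langle\sqrt{W_t(x)},K_t\sqrt{W_t(x')}\big\rangle\ge c.$$
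By Cauchy–Schwarz, $\mathrm{Var}\,W_t\le C\varepsilon(\mathrm{Var}\sqrt{W_t})^{1/2}$. Assumption 3(i) thus gives $\mathrm{Var}\sqrt{W_t}\ge c\varepsilon^2$, and so $m_t\le1-c\delta_t\varepsilon^2$. The total mass is at most $e^{-c\lambda}$, and hence so is the acceptance rate. Since $f$ has bounded fourth moments, Cauchy–Schwarz gives $\mathcal E(f)\le Ce^{-c\lambda/2}$. This proves the first bound on $V_T$.

For the second, take $g=\sum_t\dot W_t(u_t)$. Under the normalised product measure, the increments of the $\dot W_t$ are independent with second moments $O(\delta_t\varepsilon^2)$. Their means are also $O(\delta_t\varepsilon^2)$. Indeed, with $F=\sqrt{W_t(x)}$ and $\tilde F=\sqrt{W_t(x')}$, exchangeability shows that the mean equals
$$\frac1{2m_t}\mathbb E\big[\{F(u_t)\tilde F(u_t')-F(u_t')\tilde F(u_t)\}\{\dot W_t(u'_t)-\dot W_t(u_t)\}\big],$$
and both factors are $O(\varepsilon\sqrt{\delta_t})$. Hence $\mathcal E(g)\le C(\lambda+\lambda^2)e^{-c\lambda}$.

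Taylor's formula gives
$$\bar g(x)=\bar g(0)+T^{-1/2}x\cdot\sum_t\mathbb E[\dot W_t\nabla_\theta W_t]+O(\varepsilon^2|x|^2).$$
Since $\mathrm{Cov}_{\pi_T}(f,x)\to v$, Assumption 3(i) gives $\mathrm{Cov}(f,g)\ge c\sqrt T\varepsilon^2$ for large $T$, uniformly in $N$. Therefore $V_T\ge ce^{c\lambda}T\varepsilon^4/\lambda=ce^{c\lambda}\varepsilon^2/\delta$. ∎

### A.3 Limits for the random numbers

Assume (2). Then $\varepsilon\to0$, $\varepsilon^2/\delta\to\lambda\beta^2$ and $\sqrt T\varepsilon^2\to\lambda\beta$. From now on the base point is $y=0$, and we write $\Lambda^x=W(x,u)/W(0,u)$. Define $\omega_T$ and $g_\varphi$ as follows.

- For BPM, let $Y_k=(Z_k,S_k)$ be the sum of $(\log W_t,\dot W_t/W_t)$ over block $k$. Put $\omega_T=(Y_k(u),Y_k(u'))$ for the chosen $k$, and $g_\varphi=\sum_k\varphi(Y_k)$.
- For CPM, let $Y_t=(\log W_t,\zeta_t)$ and $\Delta Y_t=Y_t(u')-Y_t(u)$. Put $\omega_T=\sum_t\Delta Y_t$ and $g_\varphi=\varphi\cdot\sum_tY_t$.

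In both cases $g_\varphi(u')-g_\varphi(u)=\partial\varphi(\omega_T)$ and $e^{w(\omega_T)}=W(0,u')/W(0,u)$.

Let $\omega^*=(Y',Y)$ for BPM and $\omega^*=-\omega$ for CPM. A direct Gaussian calculation gives
$$\mathbb E[e^wF(\omega^*)]=\mathbb EF(\omega).\tag{A4}$$
Call $\varphi$ *regular* if it is bounded and continuous (BPM), or any element of $\mathbb R^2$ (CPM).

**Lemma A4.**

*(i) For bounded continuous $F$, $\mathbb E[F(\omega_T)\mid u]\to\mathbb EF(\omega)$ in $\mathbb P_0$-probability.*

*(ii) For regular $\varphi$ and each $p$, $\sup_x\|\partial\varphi(\omega_T)\|_{p,x}$ is bounded. Also $\mathrm{Cov}(f,g_\varphi)\to\beta\ell(\varphi)$.*

*(iii) Let $F\in C_c^\infty$ satisfy $F(\omega)=-e^wF(\omega^*)$, and put $\ell_F(\varphi)=\frac12\mathbb E[F\,\partial\varphi]$. Then, with $C$ independent of $F$,*
$$\limsup\ \delta^{-1/2}\big[v\cdot\Psi+\mathbb E\{F(\omega_T)\mid u\}\big]_0\le C\|\beta\ell-\ell_F\|_{\mathcal G^*}.$$

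*Proof of (i) and (iii) for BPM.* Under $\mathbb P_0$, the summands of $Y_k$ are independent and $O(\varepsilon)$. Their means are $\frac12(\Gamma_t)_{11}\mathbf e_1+O(\varepsilon^3)$ and their covariances are $\Gamma_t+O(\varepsilon^3)$. Each block has at least $c\sqrt T$ panels. Lyapunov's theorem gives $Y_k\Rightarrow\nu$ uniformly in $k$, with all moments bounded. The proposed value has law $e^{-z}$ times that of $Y_k$, so it converges to $Y'$.

Put $\bar F_k(y)=\mathbb EF(y,Y_k(u'))$ and $\bar F(y)=\mathbb EF(y,Y')$. Then $\mathbb E[F(\omega_T)\mid u]=G^{-1}\sum_k\bar F_k(Y_k)$ is an average of independent bounded terms, which proves (i).

In (iii), the function in brackets is $G^{-1}\sum_k\{GT^{-1/2}S_k+\bar F_k(Y_k)\}$, and $\bar F_k\to\bar F$ uniformly. The left side is therefore at most $\|\beta S+\bar F(Y)\|_6$. By (A4), $\ell_F(\varphi)=-\mathbb E[\bar F(Y)\varphi(Y)]$, so this norm equals $\|\beta\ell-\ell_F\|_{\mathcal G^*}$.

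*Proof of (i) and (iii) for CPM.* By Assumption 1 and (A1), each of $Y_t$, $\nabla_uY_t$ and $\mathcal LY_t$ is $O(\varepsilon)$. Also $K_t-I=\int_0^\tau P_{\tau'}\mathcal L\,d\tau'$, where $e^{-\tau}=1-\delta$. Hence
$$\Delta Y_t=O(\varepsilon\sqrt\delta),\qquad(K_t-I)Y_t=O(\varepsilon\delta),\qquad(K_t-I)\zeta_t=-\delta\dot W_t+O(\varepsilon\delta^{3/2}).$$
Using $\nabla_u\log W_t=\nabla_uW_t+O(\varepsilon^2)$ and integration by parts, we also have
$$\mathbb E_0\Delta Y_t=\mathbb E[(W_t-1)(K_t-I)Y_t]=-\delta\Gamma_t\mathbf e_1+o(\delta\varepsilon^2),\qquad\mathbb E_0[\Delta Y_t\Delta Y_t^{\mathsf T}]=2\delta\Gamma_t+o(\delta\varepsilon^2).$$

Given $u$, the $\Delta Y_t$ are independent. Under $\mathbb P_0$, the sums of their conditional means and conditional second moments have variances $O(\delta)$ and $O(1/T)$. The squared conditional means sum to $O(\delta)$, and the conditional third absolute moments sum to $O(T^{-1/2})$. Lyapunov's theorem, applied conditionally, proves (i).

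For (iii), expand $F$ about $\omega_T-\Delta Y_t$, which does not involve panel $t$. By (i), $\mathbb E[\nabla F(\omega_T-\Delta Y_t)\mid u]\to\mathbb E\nabla F(\omega)$ in every $L^p$, uniformly in $t$. The second-order remainder is $O(\delta\varepsilon^2)$. Moreover,
$$v\cdot\Psi_t=T^{-1/2}\dot W_t/W_t=-\beta(K_t-I)\zeta_t+o(\delta\varepsilon).$$
So, up to a term free of $u_t$, the function in brackets equals
$$(\mathbb E\nabla F-\beta\mathbf e_2)\cdot(K_t-I)Y_t+o(\delta\varepsilon).$$
Since $\delta^{-1/2}\sqrt T\,\delta\varepsilon\to\sqrt\lambda$, the left side of (iii) is at most $C|\mathbb E\nabla F-\beta\mathbf e_2|$.

By (A4), $\mathbb EF=0$, and Stein's identity gives
$$(\beta\ell-\ell_F)(\varphi)=\lambda\varphi^{\mathsf T}\Gamma(\beta\mathbf e_2-\mathbb E\nabla F).$$
If $v\ne0$, then $\Gamma$ is nonsingular and (iii) follows. If $v=0$, then $\zeta_t=0$, only the first coordinate enters, and $\Gamma_{11}>0$ suffices.

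*Proof of (ii).* The moment bound is immediate for BPM. For CPM it follows from Burkholder's inequality and $\mathbb E_x\Delta Y_t=\mathbb E[(W_t(x)-1)(K_t-I)Y_t]=O(\delta\varepsilon^2)$.

Write $g_\varphi=\sum_Ig_I$ as a sum over units. For either sampler, $\|g_I\|_{2,0}\le C\sqrt T\varepsilon_I$ and $\varepsilon_I\le CT^{-1/2}$. Lemma A1 gives
$$\bar g_\varphi(x)-\bar g_\varphi(0)=\sum_I\mathbb E_0[(\Lambda_I-1)g_I]=x\cdot\sum_I\mathbb E_0[\Psi_Ig_I]+O\big(\varepsilon^2|x|^2e^{C\varepsilon^2|x|^2}\big).$$
The coefficient of $x$ is $O(\sqrt T\varepsilon^2)=O(1)$. Its inner product with $v$ is $T^{-1/2}\sum_k\mathbb E_0[S_k\varphi(Y_k)]$ for BPM, and $T^{-1/2}\sum_t\{\varphi^{\mathsf T}\Gamma_t\mathbf e_2+O(\varepsilon^3)\}$ for CPM. Both tend to $\beta\ell(\varphi)$. Taking the covariance with $f$ and using Assumption 2(i) completes the proof. ∎

### A.4 Proof of Theorem 2

We show that $V_T\to V$. Put $L(h,\varphi)=\mathrm{Cov}_\pi(f,h)+\beta\ell(\varphi)$ and
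$$\alpha_T=\{b_T(x,x')W(x,u)\wedge b_T(x',x)W(x',u')\}/W(0,u).$$
By Lemma A1, all $\mathbb P_0$-moments of $\alpha_T^{\pm1}$ are bounded, locally uniformly in $(x,x')$. The same lemma shows that $\Lambda^x(u)\to1$ in every $L^p$. By exchangeability and Cauchy–Schwarz,
$$\mathbb E_0|\Lambda^{x'}(u')-1|\le\|\Lambda^{x'}-1\|_{2,0}\big(\mathbb E_0e^{-w(\omega_T)}\big)^{1/2}\to0.$$
Hence
$$\alpha_T/\alpha(x,x',\omega_T)\to1\quad\text{in }\mathbb P_0\text{-probability}.\tag{A5}$$

**Step 1: regular test functions suffice.** As in Doucet et al. (2015), use $\alpha\ge\{b(x,x')\wedge b(x',x)\}(1\wedge e^w)$. By (A4), $\partial\varphi$ is symmetric under the weight $1\wedge e^w$, whose total mass is $a(s)$. Therefore
$$\mathcal E_\infty(h,\varphi)\ge a(s)\mathcal E^\infty_{\rm MH}(h)+\bar a\,\mathcal E_0(\varphi),\qquad\mathcal E_0(\varphi)=\tfrac12\mathbb E[(1\wedge e^w)(\partial\varphi)^2],\tag{A6}$$
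where $\mathcal E^\infty_{\rm MH}$ is the form of the limiting exact chain.

Suppose $\mathcal E_\infty(h,\varphi)<\infty$. Then $\mathcal E_\infty(h,0)\le\mathcal E^\infty_{\rm MH}(h)<\infty$, and the triangle inequality gives $\mathcal E_\infty(0,\varphi)<\infty$. By dominated convergence, we may truncate $h$, and for BPM also $\varphi$, with convergence of both $L$ and $\mathcal E_\infty$. Both functionals are continuous in $L^2$. So (3) is unchanged if $h$ is bounded and continuous and $\varphi$ is regular.

**Step 2: the lower bound.** For such $h$ and $\varphi$, take $g=h+g_\varphi$. Lemma A4(ii) gives $\mathrm{Cov}(f,g)\to L(h,\varphi)$.

The part of $\mathcal E(g)$ from a compact set of $(x,x')$ converges to the corresponding part of $\mathcal E_\infty(h,\varphi)$, by (A5), Lemma A4(i) and uniform integrability. By Lemma A4(ii), the remainder is at most $C$ times the $b_T$-mass outside the set. This mass is uniformly small for a large set, because $b_T$ converges locally uniformly to the probability density $b$.

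Thus $\liminf V_T\ge V$. By (A3), $V<\infty$. Also $V>0$, because $f$ is nonconstant.

**Step 3: a nearly optimal flow.** A *flow* is a function $j(x,x',\omega)\in C_c^\infty$ with $j(x,x',\omega)=-e^wj(x',x,\omega^*)$. Put
$$\|j\|^2=\tfrac12\iint\mathbb E[j^2/\alpha],\qquad\rho(x)=-\int\mathbb Ej\,dx',\qquad F(\omega)=\iint j\,dx\,dx'.$$
By (A4), $\int\rho=0$ and
$$\int\rho h+\ell_F(\varphi)=\tfrac12\iint\mathbb E[j\{h(x')-h(x)+\partial\varphi\}].$$
The supremum of the right side over flows with $\|j\|\le1$ is $\mathcal E_\infty(h,\varphi)^{1/2}\in[0,\infty]$. To see this, note that over all of $C_c^\infty$ it is $L^2$ duality. Antisymmetrising $j$ preserves the pairing and does not increase $\|j\|$.

By homogeneity in (3), $L\le(V\mathcal E_\infty)^{1/2}$. The dual of $L^4(\pi)\times\mathcal G^*$ is $L^{4/3}(\pi)\times\mathcal G$. By the Hahn–Banach theorem, $(f-\pi(f),\beta\ell)$ therefore lies in the norm closure of the convex set $\{(\rho/\pi,\ell_F):\|j\|^2\le V\}$. So, given $\gamma>0$, we can fix a flow with
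$$\|j\|^2\le V,\qquad\|f-\pi(f)-\rho/\pi\|_{L^4(\pi)}\le\gamma,\qquad\|\beta\ell-\ell_F\|_{\mathcal G^*}\le\gamma.\tag{A7}$$
In particular, $|\int x\rho(x)\,dx-v|\le C\gamma$.

**Step 4: the upper bound.** Below, $C$ does not depend on $\gamma$ or $j$, and the $o(1)$ terms do not depend on $g$. Put
$$\rho_T(x,u)=-\int\mathbb E[j(x,x',\omega_T)\mid u]\,dx',\qquad e_T(x,u)=\rho(x)\Lambda^x(u)-\rho_T(x,u).$$
The function $W(0,u)j(x,x',\omega_T)$ changes sign when $(x,u)$ and $(x',u')$ are exchanged. For bounded $g$ we therefore have the exact identity
$$\mathrm{Cov}(f,g)=\mathrm{Cov}\Big(f-\frac\rho{\pi_T},g\Big)+\tfrac12\iint\mathbb E_0[j\{g(x',u')-g(x,u)\}]+\int\mathbb E_0[e_T\,g(x,u)]\,dx.\tag{A8}$$

By (A3) and (A7), the first term is at most $\{C\gamma+o(1)\}\mathcal E(g)^{1/2}$.

By Cauchy–Schwarz, the second is at most $(\frac12\iint\mathbb E_0[j^2/\alpha_T])^{1/2}\mathcal E(g)^{1/2}$. By (A5) and Lemma A4(i), this equals $\{\|j\|+o(1)\}\mathcal E(g)^{1/2}$.

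For the third term, let
$$H(u)=\int e_T(x,u)\,dx=\int\rho(x)\Lambda^x\,dx+\mathbb E[F(\omega_T)\mid u].$$
Taking $g=1$ in (A8) shows that $\mathbb E_0H=0$. For any $x'$, the third term thus equals
$$\int\mathbb E_0[e_T\{g(x,u)-g(x',u)\}]\,dx+\mathrm{Cov}_0\{H,g(x',\cdot)\}.$$
Average this over $x'$ in the unit ball.

The function $e_T$ has a fixed compact support in $x$, and $\|e_T(x,\cdot)\|_{3,0}\to0$ boundedly, by Lemmas A1 and A4(i). On compact sets, $M_T$ is bounded below. By Lemma A3, the first part is therefore $o(1)\mathcal E(g)^{1/2}$.

By Lemmas A2 and A3, the second part is at most $C\delta^{-1/2}[H]_0\,\mathcal E(g)^{1/2}$. This constant does not depend on $j$, because Lemma A3 is needed only for pairs of points in the unit ball. Lemma A1 gives
$$[H]_0\le\big[v\cdot\Psi+\mathbb E\{F(\omega_T)\mid u\}\big]_0+C\gamma\varepsilon+o(\varepsilon).$$
Since $\varepsilon/\sqrt\delta$ is bounded, Lemma A4(iii) and (A7) give $\delta^{-1/2}[H]_0\le C\gamma+o(1)$.

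Adding the three bounds and using (1) gives $\limsup V_T\le(V^{1/2}+C\gamma)^2$. Let $\gamma\to0$. ∎

### A.5 Proofs of the corollaries

*Corollary 1.* Inequality (A6) is an equality for the perfect proposal, where $\bar a=\mathrm{IF}_{\rm MH}^\infty=1$. Also $\lambda\beta^2=\lim T\varepsilon^4\,\Gamma_{11}/s^2$. It therefore suffices to show
$$\sup_\varphi\{2\ell(\varphi)-\mathcal E_0(\varphi)\}=\lambda\Gamma_{22}B(s).\tag{A9}$$
Both sides vanish if $v=0$, so let $v\ne0$.

For CPM, write $w_2=(\Gamma_{12}/\Gamma_{11})w+w^\perp$. Here $w^\perp$ is centred, independent of $w$, and has variance $2\lambda\Gamma_{22}(1-\kappa^2)$. We have $\ell(\varphi)=\frac12\mathrm{Cov}(\partial\varphi,w_2)$. For $\partial\varphi=z_1w+z_2w^\perp$,
$$\ell=z_1\lambda\Gamma_{12}+z_2\lambda\Gamma_{22}(1-\kappa^2),\qquad\mathcal E_0=z_1^2\,\mathbb E[w^2;w>0]+z_2^2\,a(s)\lambda\Gamma_{22}(1-\kappa^2).$$
Maximising over $z_1$ and $z_2$ gives (A9).

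For BPM, $\mathcal E_0$ is the form of an independence sampler, which can be diagonalised (compare Liu, 1996). By truncation, we may take $\varphi\in L^2(\nu)$. Let
$$\mathcal R\varphi(z,\cdot)=\varphi(z,\cdot)-\mathbb E[\varphi(Y)\mid Z<z].$$
This operator maps the centred functions isometrically onto $L^2(\nu)$ (compare Efron and Johnstone, 1990). Indeed, it fixes functions with zero conditional mean given $Z$. On functions of $Z$ it is bounded, by Hardy's inequality. If $U$ is the uniform transform of $Z$, then $\mathcal RU^n=nU^n/(n+1)$, and both claims can be checked on these monomials.

Applying the isometry conditionally on $\{Z<t\}$ gives
$$\mathcal E_0(\varphi)=\tfrac12\iint e^{-z\vee z'}(\partial\varphi)^2d\nu\,d\nu=\int e^{-t}\nu(Z<t)^2\,\mathrm{Var}(\varphi\mid Z<t)\,dt=\mathbb E[k\,(\mathcal R\varphi)^2],$$
where $k=\int_Z^\infty e^{-t}\nu(Z<t)\,dt=k_s(\xi)$ and $\xi=(Z-s^2/2)/s$. Since $\ell(\varphi)=\mathbb E[\mathcal RS\cdot\mathcal R\varphi]$, the supremum is $\mathbb E[(\mathcal RS)^2/k]$. Finally,
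$$\mathcal RS=\sqrt{\lambda\Gamma_{22}}\,\big[\pm\kappa\{\xi+\Phi'(\xi)/\Phi(\xi)\}+\sqrt{1-\kappa^2}\,\xi'\big],$$
with $\xi'$ standard normal and independent of $\xi$. This gives (A9). ∎

*Corollary 2.* Let $P$ be the penalty kernel, $h(x)=e^{-|x|^2}$ and $f=h-Ph$. Then $f$ is bounded, continuous, nonconstant and even, so $v=0$ and $\ell=0$. With $\varphi=0$, the supremum in (3) is attained at $h$ and gives the inefficiency of the penalty chain.

Choose $\varphi$ with $\partial\varphi=w$, and write $b=b(x,x')$ and $b'=b(x',x)$. By (A4),
$$2\,\mathbb E[\alpha w]=\mathbb E\big[w\{(b\wedge b'e^w)-(b'\wedge be^w)\}\big].$$
This is negative when $b'>b$ and positive when $b'<b$. Since $b'>b$ exactly when $h(x')>h(x)$, the cross term in $\mathcal E_\infty(h,z\varphi)$ is strictly negative for $z>0$. A small $z>0$ therefore strictly increases the objective in (3). ∎

### A.6 Proof of Theorem 3

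Write $N=nT^{1/m}$. Then $T\varepsilon^4=n^{-m}$ and $(\delta\sqrt T)^{-1}=n^{-2\varpi}/\lambda$. Every pair $(n,\lambda)\in(0,\infty)^2$ is the limit of admissible tunings. Theorem 2 therefore gives
$$\limsup T^{-1-1/m}\inf\mathrm{CT}\le\inf_{n,\lambda}n\,\mathrm{IF}_\infty(\lambda,n^{-2\varpi}/\lambda)<\infty.$$

For every tuning and all large $T$, Theorem 1(b) gives
$$T^{-1-1/m}\,\mathrm{CT}\ge ce^{c\lambda}(n+n^{1-m}/\lambda).$$
So along any asymptotically optimal sequence, $(n,\lambda)$ stays in a compact subset of $(0,\infty)^2$. Applying Theorem 2 along convergent subsequences gives the reverse inequality. It also shows that every limit point is a minimiser and that $C_*>0$.

For the perfect proposal, (4) turns the objective into
$$nA(s)+\frac{n^{1-m}KB(s)}{(m-1)s^2}.$$
For fixed $s$ this is minimised at $n^m=KB(s)/\{s^2A(s)\}$, where it equals $\frac m{m-1}nA(s)$. The stated formulas follow. ∎
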